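\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\pd}{\partial}
\newcommand{\gE}{\gamma_E}

\title{Isospin Breaking to Fourth Order\\ in the 2-Flavor Schwinger Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I calculate how accurately isospin is restored at strong coupling in the
2-flavor Schwinger model with fermion masses $m_f\pm\delta m$. The pion mass
splitting, once argued to be exponentially small, is now known to begin at
second order in the masses. I derive the {\bf complete next term} at
$\theta=0$, for any ratio $\delta m/m_f$. It is of fourth order and contains a
logarithm, and the two intermediate orders of the low energy expansion are
absent. The long-distance part is found in closed form. The short-distance part
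consists of two pure numbers, which I give as explicit integrals but do not
evaluate. One of them also fixes the constant in front of the exponentially
small mass gap at $\theta=\pi$. Eliminating it gives a parameter-free relation
between that gap and the pion splitting.
\end{abstract}

\section{The 2-Flavor Model and Coleman's First Puzzle}

This note is about the accuracy of an accidental symmetry. Coleman
\cite{Coleman} asked why the lightest particles of the strongly coupled 2-flavor
Schwinger model form an isotriplet even when the quark masses are very
different. Georgi \cite{Georgi} answered that the isospin breaking mass operator
disappears from the long-distance theory by ``conformal coalescence.'' Its
correlators fall exponentially, and he inferred that isospin breaking is
exponentially small. But these correlators are integrated over all separations,
and the short distances leave power corrections behind \cite{AH}. The best result
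I know is that of Cuomo et al.~\cite{Cuomo}, who found that at $\theta=0$ the
leading term in the relative pion splitting is positive and proportional to
$\delta m^2/e^2$.\footnote{See also \cite{DS}. The dilaton model of \cite{AH}
gives a different power. Second order mass perturbation theory was developed for
$\theta=\pi$ in \cite{Smilga2,Georgi2,Dempsey}.}

I will go one order further. The Lagrangian is
\be
\mathcal L=\sum_{j=1}^2\bar\psi_j\left(i\gamma^\mu\pd_\mu-e\gamma^\mu A_\mu-m_j\right)\psi_j
-\frac14F^{\mu\nu}F_{\mu\nu},\qquad m_{1,2}=m_f\pm\delta m,
\ee
with $\theta=0$ until section~\ref{sec-theta}. Both $m_f>0$ and $\delta m$ are
small compared to the boson mass $m=e\sqrt{2/\pi}$. At leading order the pions
have mass $M\approx2.008\,m_f^{2/3}e^{1/3}$ \cite{Smilga1}. Define
\be
u=\frac{e^{\gE}m_f^2}{\pi m^2},\qquad v=\frac{e^{\gE}\,\delta m^2}{\pi m^2},
\ee
\be
I_s=2\pi\!\int_0^\infty\! dr\,r^2\sinh K_0(r)\approx10.08,\quad
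I_c=2\pi\!\int_0^\infty\! dr\,r^2\bigl(\cosh K_0(r)-1\bigr)\approx1.03 .
\ee
I will show that the masses $M_\pm$ and $M_0$ of the charged and neutral pions obey
\be
\boxed{\begin{aligned}
F\equiv\ln\frac{M_\pm}{M_0}=\frac{2\pi I_sv}{3\sqrt3}\biggl[1&+(I_sv-I_cu)\,L
+\Bigl(\frac{4\pi}{9\sqrt3}-\frac56\Bigr)I_sv\\
&+\frac{J_sv+J_cu}{I_s}+O\Bigl(\frac{M^4+\delta m^4}{m^4}\Bigr)\biggr]
\end{aligned}}
\label{main}
\ee
where
\be
L=\ln\frac mM+\ln\frac{\Gamma(1/6)}{2^{2/3}\sqrt\pi\,\Gamma(2/3)}+\frac12-\gE
\approx\ln\frac mM+0.302 .
\ee
The error term holds up to powers of $L$, and I assume $vL\ll1$. The numbers
$J_s$ and $J_c$ are given in (\ref{Js}) and (\ref{Jc}). I claim no credit for the
leading term. The new content of (\ref{main}) is the rest of the bracket,
including the absence of terms of order $M/m$ and $M^2/m^2$. (Note that
$u\sim M^3/m^3$.) The tools are effective field theory and the exact solution of
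the sine-Gordon model, so this is a physicist's derivation and not a theorem of
constructive field theory.

I start from the bosonized Euclidean action \cite{Coleman},
\be
S=\frac1{4\pi}\int\left[(\pd a)^2+m^2a^2+(\pd b)^2\right]
-\int\left[p\cos a\cos b+q\sin a\sin b\right],
\label{bos}
\ee
\be
p=4\rho\,m_f,\qquad q=-4\rho\,\delta m,\qquad \rho^2=e^{\gE}m/8\pi^2 .
\ee
For complex positions $z_j$, let $r_{ij}=|z_i-z_j|$ and $K_{ij}=K_0(mr_{ij})$.
The exponentials are normalized so that in the massless model
\be
\Bigl\langle\prod_je^{i\sigma_ja(z_j)}\Bigr\rangle
=\exp\Bigl(-\sum_{i<j}\sigma_i\sigma_jK_{ij}\Bigr),\qquad
\Bigl\langle\prod_je^{ik_jb(z_j)}\Bigr\rangle=\prod_{i<j}r_{ij}^{k_ik_j},
\label{corr}
\ee
the second for $\sum k_j=0$. The bilinears of \cite{Georgi} are
$O_{1,2}=\rho\,e^{i(a\pm b)}$, and coalescence is the statement that
$\langle\sin a\rangle=0$. It will be useful that $u=\pi p^2/2m^3$ and
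$v=\pi q^2/2m^3$.

\section{What Survives Coalescence\label{sec-eft}}

The field $b$ describes the $SU(2)_1$ WZW model \cite{Affleck}. If $\tilde b$ is
its dual, then
\be
(n_0,n_1,n_2,n_3)=(\cos b,\cos\tilde b,\sin\tilde b,\sin b)
\ee
is a vector of the chiral $SO(4)$. After averaging over the direction of the
separation $r$,
\be
n_A\,n_B=\frac{\delta_{AB}}{2r}+r\,\cO_{AB}+O(r^3).
\label{ope}
\ee
The marginal operators $\cO_{AB}$ form a traceless symmetric tensor, and from
(\ref{corr})
\be
\cO_{00}=\tfrac12\cos2b-\tfrac18(\pd b)^2,\qquad
\cO_{33}=-\tfrac12\cos2b-\tfrac18(\pd b)^2 .
\ee

Few other operators are available. The vacuum representation of the current
algebra contains only the currents $J^a$ at level 1, and only $\pd J^a$ and $T$ at
level 2. Level 1 of the doublet representation consists of derivatives. So apart
from total derivatives and the identity, the spinless operators of dimension
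below $9/2$ are $n_A$, $\cO_{AB}$ and $T\bar T$.

An operator of dimension $d$ that comes with $n$ powers of the fermion masses
changes the particle masses by a relative amount $(m_j/m)^n(M/m)^{d-2}$. Changing
the sign of both masses is the same as $n_A\to-n_A$, so $n$ is even for integer
$d$ and odd otherwise. Isospin breaking needs at least two powers of $\delta m$,
because $a\to-a$ reverses the sign of $q$.

The operator $T\bar T$ could thus compete with the terms I want. However, at
first order it shifts the energy $E$ of a state at rest on a circle of length $R$
by a constant times $E\,\pd_RE$ \cite{TT}. With $E=\mathcal ER+M_i$, this rescales
all masses $M_i$ by the same factor, which cancels in $F$. The next operators
have $d=9/2$ with coefficient $m_f\delta m^2$, and $d=6$ with coefficient
$\delta m^2$. Both correct $F$ by a relative amount $M^4/m^4$. These, the sixth
order marginal terms, and the product of $T\bar T$ with a marginal operator make
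up the error in (\ref{main}).

The symmetries of (\ref{bos}) now leave
\be
\begin{aligned}
S_{\rm eff}&=\int\left[\frac{(\pd b)^2}{4\pi}-h\,n_0-\frac1\pi\left(g_0\cO_{00}+g_3\cO_{33}\right)\right]\\
&=\int\left[\frac{1+x/2}{4\pi}(\pd b)^2-h\cos b-\frac y{2\pi}\cos2b\right],
\end{aligned}
\label{eft}
\ee
with $x=g_0+g_3$ and $y=g_0-g_3$. Isospin is exact when $g_3=0$, that is, when
$x=y$. Using (\ref{corr}) and (\ref{ope}) in second order gives, as in
\cite{Dempsey},
\be
h=p,\qquad g_0=I_cu,\qquad g_3=I_sv .
\label{lo}
\ee

To go further I need a definition of the couplings. Choose $\ell$ with
$1/m\ll\ell\ll1/M$. In perturbation theory in (\ref{eft}), keep each marginal
operator at least a distance $\ell$ from every other insertion, and drop
positive powers of $M\ell$. This rule respects $SO(4)$, so the isospin symmetric
line stays at $x=y$.

I must translate this into the standard conventions for the action
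\be
\int\left[\frac{(\pd b)^2}{16\pi\beta^2}-2\lambda_1\cos b-2\lambda_2\cos2b\right],
\qquad
\langle e^{ikb}(r)\,e^{-ikb}(0)\rangle\to r^{-4k^2\beta^2}.
\label{sg}
\ee
Insert $-(x/8\pi)\int(\pd b)^2$ into the second correlator of (\ref{corr}), with
discs of radius $\ell$ removed. By Green's theorem, the correlator is multiplied
to first order in $x$ by
$\prod_{i<j}r_{ij}^{-xk_ik_j/2}\prod_j\ell^{-xk_j^2/4}$. In addition, the $SO(4)$
rotation that exchanges $b$ and $\tilde b$ takes $x$ to $-x$ and $4\beta^2$ to its
inverse, so $\ln4\beta^2$ is odd in $x$. Thus, to first order in $y$,
\be
4\beta^2=e^{-x/2+O(x^3)},\qquad
\lambda_2=\frac y{4\pi}\,\ell^{8\beta^2-2}\left(1+O(x^2)\right).
\label{dict}
\ee

\section{Pion Masses\label{sec-pions}}

I need $F$ to second order in $x$ and $y$. A direct calculation would involve an
infinite sum over intermediate states, but this can be avoided. The $x^2$ term
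follows from the sine-Gordon spectrum. The $xy$ term follows from {\em first}
order perturbation theory in $\lambda_2$ at arbitrary $\beta$.\footnote{The method
is that of \cite{DMS}. It was applied to breather masses in \cite{Bajnok} and to
the isospin symmetric marginal perturbation in \cite{CM}.} The $y^2$ term is then
fixed because $F$ vanishes for $x=y$.

Let
\be
\xi=\frac{\beta^2}{1-\beta^2},\qquad t=\pi\xi,\qquad c=\cos t,\qquad A=\frac\pi{3\sqrt3}.
\ee
For $y=0$ the charged pions are the solitons, and the neutral pion is the first
breather, with $M_0/M_\pm=2\sin(t/2)$. From (\ref{dict}),
$3\xi=1-2x/3+5x^2/18+\cdots$, so
\be
F(x,0)=Ax\,(1+Px+\cdots),\qquad P=\frac{2A}3-\frac5{12}.
\label{Fx}
\ee

Now turn on $\lambda_2$. Let $G_k=\langle e^{ikb}\rangle$. Let $R_i$ be the
connected diagonal matrix element of $\cos2b/G_2$ in particle $i$, divided by
that of $\cos b/G_1$. A change in $\lambda_1$ simply rescales all masses as
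$\lambda_1^{(1+\xi)/2}$. Therefore
\be
\delta\ln M_i=\frac{1+\xi}2\,\frac{\lambda_2G_2}{\lambda_1G_1}\,R_i .
\label{ffpt}
\ee
The exact mass formula \cite{Zam} and expectation values \cite{LZ} are
\be
\lambda_1=\frac{\Gamma(\beta^2)}{\pi\Gamma(1-\beta^2)}\,\kappa^{2-2\beta^2},\qquad
\kappa=M_\pm\frac{\sqrt\pi\,\Gamma(\frac{1+\xi}2)}{2\,\Gamma(\frac\xi2)},
\label{massmu}
\ee
\be
G_k=\kappa^{2k^2\beta^2}\exp\int_0^\infty\frac{d\tau}\tau
\left[\frac{\sinh^2(2k\beta^2\tau)}{2\sinh(\beta^2\tau)\sinh\tau\cosh((1-\beta^2)\tau)}
-2k^2\beta^2e^{-2\tau}\right].
\ee
In $G_2/G_1$ the hyperbolic functions combine into
$\sinh(6\beta^2\tau)[\coth\tau-\tanh((1-\beta^2)\tau)]$. Expanding the last factor
in exponentials and integrating gives
\be
\frac{G_2}{G_1}=\kappa^{6\beta^2}\,\frac{\Gamma(1-3\beta^2)}{\Gamma(1+3\beta^2)}\;
\frac{\Gamma(\frac{1-3\xi}2)\,\Gamma(1+\frac{3\xi}2)}{\Gamma(\frac{1+3\xi}2)\,\Gamma(1-\frac{3\xi}2)} .
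\label{G21}
\ee

For the $R_i$ I use the form factor of $e^{ikb}/G_k$ between the vacuum and $n$
first breathers with rapidities $\vartheta_j$ \cite{Luk}. Up to a factor
independent of $k$, it is
\be
\sum_{\sigma_j=\pm1}\prod_j\sigma_je^{i\sigma_jtk}
\prod_{i<j}\left[1+\frac{\sigma_i-\sigma_j}2\,\frac{i\sin t}{\sinh(\vartheta_i-\vartheta_j)}\right].
\label{luk}
\ee
For $n=2$ this is $-4\sin^2tk$ at all rapidities, so $R_0=4c^2$, in agreement with
\cite{Bajnok}.

For the soliton, let $f_k(\vartheta)$ be the soliton-antisoliton form factor of
$\cos kb/G_k$. The function $f_1$ is known \cite{Smirnov}. In the physical strip
it vanishes only at $\vartheta=0$, it has simple poles at the even breathers,
$\vartheta=i(\pi-nt)$ for $n=2,4,\ldots$, and it grows like
$e^{(3-1/\xi)\vartheta/4}$. The function $f_2$ obeys the same Watson equations, so
it shares the zero, and it has the same poles. Hence $f_2/f_1$ is a polynomial in
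$\cosh\vartheta$. Form factors of an operator of dimension $d$ grow no faster
than $e^{d\vartheta/2}$ \cite{DM}. So the polynomial is linear for $\xi$ near
$1/3$, and by analyticity for all $\xi$.

Write this polynomial as $\Psi(n)$, a linear function of $\cos nt$. For $n=2$ and
$4$ it equals the ratio of the $k=2$ and $k=1$ form factors of the $n$th breather.
These follow from (\ref{luk}) with $\vartheta_j-\vartheta_{j+1}=it$. Only
sequences $(+\cdots+-\cdots-)$ survive, and the sums are proportional to
\be
\sin^2tk\quad(n=2),\qquad\qquad\sin^22tk-\frac{4c}{2c-1}\sin^2tk\quad(n=4).
\ee
Therefore
\be
\Psi(2)=4c^2,\qquad\Psi(4)=\frac{4c\,(8c^4+4c^3-4c^2+1)}{2c+1}.
\ee
The slope in $\cos nt$ is then $2c(2c-1)/[(2c+1)(c-1)]$. The diagonal matrix
element is at $\vartheta=i\pi$, so
\be
R_\pm=\Psi(0)=\frac{4c}{2c+1}.
\ee
As $\xi\to0$ this goes to $4/3$, which is the value of
$\int(1-\cos2b)/\int(1-\cos b)$ on the classical kink.

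Combining these results with (\ref{dict}), the term in $F$ linear in $y$ is
$-y\,Y(x)$, where
\be
\begin{aligned}
Y={}&\frac{1+\xi}8(\kappa\ell)^{8\beta^2-2}\times
\frac{\Gamma(1-\beta^2)\Gamma(1-3\beta^2)}{\Gamma(\beta^2)\Gamma(1+3\beta^2)}\\
&\times\frac{(1-3\xi)\,\Gamma(\frac{1-3\xi}2)\Gamma(1+\frac{3\xi}2)}{\Gamma(\frac{1+3\xi}2)\Gamma(1-\frac{3\xi}2)}
\times\frac{4c(c+1)(2c-1)}{(2c+1)(1-3\xi)} .
\end{aligned}
\ee
The pole of (\ref{G21}) at $\xi=1/3$ has canceled against the zero of $R_0-R_\pm$.
At $x=0$ the four factors are $1/6$, $4/3$, $1$ and $\sqrt3\pi/2$, so $Y(0)=A$.
This is a good check, because isospin requires the first order terms in $x$ and
$y$ to cancel at $x=y$, and I have not used that. With $d\beta^2/dx=-1/8$ and
$d\xi/dx=-2/9$, the logarithmic derivatives of the four factors at $x=0$ are
\be
-\tfrac16-\ln\kappa\ell,\qquad\tfrac12-\gE-3\ln2,\qquad\tfrac43\ln2-\tfrac23,\qquad\tfrac43A .
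\ee
If $Q$ is their sum, then $F=Ax(1+Px)-Ay(1+Qx)+Cy^2$. Isospin gives $C=A(Q-P)$,
and so
\be
F=A\,(x-y)\left[1+P(x-y)+y\ln\frac\ell{\ell_0}\right]+\mbox{third order},
\label{Fxy}
\ee
where $\ln(\ell/\ell_0)=2P-Q$, or
\be
\frac1{\ell_0}=2^{2/3}\sqrt\pi\,e^{\gE-1/2}\,\frac{\Gamma(2/3)}{\Gamma(1/6)}\,M .
\label{l0}
\ee

\section{Mass Terms at Fourth Order\label{sec-four}}

Since $x-y=2g_3$, only $g_3$ is needed beyond (\ref{lo}). Third order terms just
rescale $h$, which does not affect (\ref{Fxy}) at this order. To isolate $g_3$,
use $SO(4)$ to choose a new boson $b'$ with $n_3=\cos b'$, $n_1=\sin b'$ and
$n_0=\cos\tilde b'$. The coefficient of $e^{2ib'}$ in the marginal part of
$-S_{\rm eff}$ is then $g_3/4\pi$. I read it off by putting $e^{-2ib'}$ at
infinity.

For four insertions of the mass term, define the size $D$ by
\be
D^2=\frac14\sum_{i<j}r_{ij}^2 .
\ee
For two tight pairs, $D$ reduces to the distance between the pairs. So the
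configurations of this kind with $D>\ell$ are exactly what (\ref{eft}) produces at
second order in the marginal couplings. The connected contributions with
$D<\ell$ go into $g_3(\ell)$. In the integrals below I set $m=1$, and $\int d^6z$
runs over three of the four points.

The correlators of $\sin a$ and $\cos a$ follow from (\ref{corr}):
\be
\begin{aligned}
\mathcal S\equiv\langle\sin a_1\sin a_2\sin a_3\sin a_4\rangle
&=\frac1{16}\sum_{\sigma_j=\pm1}\sigma_1\sigma_2\sigma_3\sigma_4\,e^{-\sum_{i<j}\sigma_i\sigma_jK_{ij}},\\
\mathcal C\equiv\langle\sin a_1\sin a_2\cos a_3\cos a_4\rangle
&=-\frac1{16}\sum_{\sigma_j=\pm1}\sigma_1\sigma_2\,e^{-\sum_{i<j}\sigma_i\sigma_jK_{ij}} .
\end{aligned}
\ee

At order $q^4$, three points carry $e^{ib'}$ and one, say $z_4$, carries
$e^{-ib'}$. The contribution to $g_3$ is
\be
4\pi\,\frac{q^4}{4!}\,\frac4{16}\int_{D<\ell}d^6z\,W_s=\frac{v^2}{6\pi}\int_{D<\ell}d^6z\,W_s,
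\ee
\be
W_s=\mathcal S\,\frac{r_{12}r_{13}r_{23}}{r_{14}r_{24}r_{34}}
-\sum_{{\rm cyclic}\ (123)}\frac{r_{12}}{r_{34}}\sinh K_{12}\sinh K_{34}.
\ee
The subtraction removes the disconnected vacuum energy. It also cancels the
$1/r_{j4}^2$ singularities, so $W_s$ is locally integrable. At large $D$, $W_s$ is
exponentially small unless the points form two pairs. For the pairs $(12)$ and
$(34)$, averaging over orientations gives
$r_{13}r_{23}/r_{14}r_{24}\to1+r_{34}^2/D^2$. Each of the three pairings
therefore contributes $2\pi I_s^2\ln\ell$, and the limit
\be
J_s=\lim_{\ell\to\infty}\left[\frac1{6\pi}\int_{D<\ell}d^6z\,W_s-I_s^2\ln\ell\right]
\label{Js}
\ee
exists.

At order $p^2q^2$, put $e^{ib'}$ at $z_1$ and $z_2$ and put $\cos\tilde b'$ at
$z_3$ and $z_4$. The free correlator is $(r_{12}/2r_{34})\cos\Phi$, where
\be
\Phi=\arg\frac{(z_3-z_1)(z_3-z_2)}{(z_4-z_1)(z_4-z_2)} .
\ee
The prefactor is $4\pi\cdot(p^2q^2/4)\cdot\frac14\cdot\frac12=uv/2\pi$, and the
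connected integrand is
\be
\frac{r_{12}}{r_{34}}\left[\mathcal C\cos\Phi-\sinh K_{12}\cosh K_{34}\right]
=W_c+\frac{r_{12}}{r_{34}}\sinh K_{12}\,(\cos\Phi-1),
\label{split}
\ee
with
\be
W_c=\frac{r_{12}}{r_{34}}\Bigl[(\mathcal C-\sinh K_{12})\cos\Phi-\sinh K_{12}\,(\cosh K_{34}-1)\Bigr].
\ee
Again $W_c$ is locally integrable, and it has two kinds of tail. For two distant
pairs, $\cos\Phi\to1-r_{34}^2/D^2$ on average, which gives $-2\pi I_sI_c\ln\ell$.
For $z_3$ or $z_4$ far from the other three points, the terms of order $1/D$ and
$1/D^2$ vanish in the angular integral, and the rest converges.

The last term of (\ref{split}) needs separate treatment, because nothing ties
$z_3$ and $z_4$ to the other points. If both are at distances of order $\ell$, it
gives powers $\ell^{3-2j}$, and if one is, it gives powers $\ell^{1-2j}$. Only odd
powers occur, because the integrand is even under reflection of $z_3$ and $z_4$
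through the midpoint of $z_1$ and $z_2$. The growing terms are insertions of
$h\,n_0$ that are already present in (\ref{eft}), so they do not belong in $g_3$.
The remainder of the $z_3,z_4$ integral is $\mathcal T r_{12}^3$ for some number
$\mathcal T$. Since these regions give no $\ell^0$ term, $\mathcal T$ can be
computed by analytic continuation in the exponents, and the $-1$ drops out.

To do this, set $z_1=0$, $z_2=1$ and $U_j=z_j(z_j-1)$. Then
\be
\mathcal T=\frac14\int d^2z_3\,d^2z_4\;w\left(|U_3+U_4|^2-|U_3-U_4|^2\right),\qquad
w=\frac1{|U_3U_4|\,r_{34}} .
\ee
Following Aomoto \cite{Aomoto}, integrate by parts in the holomorphic variables
$X_j=2z_j-1$, with any antiholomorphic polynomial as a spectator. If $j'$ is the
index other than $j$,
\be
\begin{aligned}
\sum_j\pd_{X_j}\left[(1-X_j^2)X_{j'}\,w\right]&=\tfrac12\,(1-3X_3X_4)\,w,\\
\sum_j\pd_{X_j}\left[(1-X_j^2)X_j\,w\right]&=\tfrac12\left(3-3X_3^2-3X_4^2+X_3X_4\right)w,\\
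\sum_j\pd_{X_j}\left[(1-X_j^2)\,r_{34}^2\,w\right]&=-\tfrac32\,(X_3+X_4)\,r_{34}^2\,w .
\end{aligned}
\ee
The first two allow the replacements $X_3X_4\to1/3$ and $X_3^2+X_4^2\to10/9$, so
that $U_3+U_4\to-2/9$. The third shows that
$|U_3-U_4|^2=r_{34}^2|X_3+X_4|^2/4$ integrates to zero. What is left is a
convergent Dotsenko-Fateev integral \cite{DF},
$\int w=(\pi^2/2)\,\Gamma(1/4)^4/\Gamma(3/4)^4$, and $\mathcal T=\int w/81$. Thus
the constant at order $uv$ is
\be
\begin{aligned}
J_c={}&\frac{\pi^2}{162}\,\frac{\Gamma(1/4)^4}{\Gamma(3/4)^4}\int_0^\infty dr\,r^5\sinh K_0(r)\\
&+\lim_{\ell\to\infty}\left[\frac1{2\pi}\int_{D<\ell}d^6z\,W_c+I_sI_c\ln\ell\right].
\end{aligned}
\label{Jc}
\ee

There is no $p^4$ term, because it would be isospin invariant. Restoring $m$,
\be
g_3(\ell)=I_sv\left[1+(I_sv-I_cu)\ln m\ell\right]+J_sv^2+J_c\,uv .
\label{g3}
\ee
Now substitute $x-y=2g_3(\ell)$ and $y=I_cu-I_sv$ in (\ref{Fxy}). The dependence
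on $\ell$ cancels, which checks the logarithms in the two independent
calculations. Since $\ln m\ell_0=L$, the result is (\ref{main}).

\section{Nonzero $\theta$\label{sec-theta}}

The theory with $m_f=0$ is the same as the theory at $\theta=\pi$ with equal
masses $\delta m$. It has kinks of exponentially small mass $M_*$ \cite{Dempsey},
and the two-loop analysis of \cite{Cuomo} gives
$M_*\sim\delta m\,\exp(-0.111\,e^2/\delta m^2)$. As far as I know, the constant in
front has not been calculated. It follows from (\ref{g3}).

Here $h=0$ and $x=-y=g_3$, and a shift of $b$ makes $y$ positive. I need the
relation between $M_*$ and the coupling as I have defined it. Relations of this
kind are due to \cite{FNN,Zam}, and I follow the method of \cite{Zam}. With a dot
for $d/d\ln\ell$, the two-loop flow is
\be
\dot x=y^2-\tfrac12xy^2,\qquad\dot y=xy-\tfrac14y\,(x^2+y^2).
\label{rg}
\ee
The cubic terms are fixed as follows. For three diagonal current-current
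couplings $(x_1,x_2,x_3)=(y,y,x)$, $SO(4)$ allows only $x_1^3$ and
$x_1(x_2^2+x_3^2)$ in $\dot x_1$. The first is absent because a single coupling is
exactly marginal. The second is fixed by
$\dot y/y\to\epsilon\equiv2-8\beta^2=x-x^2/4+\cdots$ as $y\to0$.

In terms of $X=x+(x^2-y^2)/4$, the flow to this order is $\dot X=y^2/(1+X/2)$ and
$\dot y=Xy/(1+X/2)$. It has the invariants
\be
\nu^2=X^2-y^2,\qquad\Lambda=\frac{\sqrt y}\ell\left(\frac y{X+\nu}\right)^{1/\nu}.
\ee
As $y\to0$ we have $1/\epsilon=1/\nu+1/2$ and
$\Lambda\ell=\sqrt{2\nu}\,(y/2\nu)^{1/\epsilon}$. Now apply (\ref{massmu}) to
$\cos2b$, which means replacing $\beta^2$ by $1-\epsilon/2$. For small $\epsilon$,
with (\ref{dict}), this gives
\be
y=2\epsilon\left(e^{\gE}\sqrt{\pi/4\epsilon}\;M_*\ell\right)^\epsilon .
\ee
Hence $M_*/\Lambda\to\sqrt{2/\pi}\,e^{1/2-\gE}$ as $\nu\to0$. On the symmetric line
$\nu=0$, this says that
\be
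M_*=\sqrt{\frac2\pi}\;e^{1/2-\gE}\,\frac{\sqrt{g_3(\ell)}}\ell\,e^{-1/g_3(\ell)}\left[1+O(g_3)\right].
\label{mstar}
\ee
Inserting (\ref{g3}),
\be
\boxed{M_*=\frac{\sqrt{2I_s}}\pi\,|\delta m|\,
\exp\left(-\frac1{I_sv}+\frac{1-\gE}2+\frac{J_s}{I_s^2}\right)\left[1+O(v)\right].}
\label{gap}
\ee
The first term in the exponent is the known one.

The same number $J_s$ appears in (\ref{main}) and (\ref{gap}), so it can be
eliminated. Suppose that $(m_f/\delta m)^2L\ll1$, so that $g_0$ is negligible, and
that $M\gg M_*$. This is the theory at $\theta=\pi$ with nearly equal masses. I no
longer need $vL\ll1$, because the choice $\ell=\ell_0$ removes the logarithm from
(\ref{Fxy}) and gives $1/g_3(\ell_0)=2A/F+2P+O(F)$. Then (\ref{l0}) and
(\ref{mstar}) imply
\be
\boxed{\frac{M_*}M=2^{7/6}\,\frac{\Gamma(2/3)}{\Gamma(1/6)}\,e^{-2P}\sqrt{\frac F{2A}}\;e^{-2A/F}
\approx0.510\,\sqrt F\,e^{-1.209/F}}
\label{univ}
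\ee
with corrections that vanish as $F$ and $(m_f/\delta m)^2L$ go to zero. This
relates three particle masses to the kink mass at $m_f=0$ and contains no unknown
constant. In this regime the splitting falls only like $1/\ln(M/M_*)$.

For general $\theta$ I can give the leading term and the logarithm. Shifting $a$
by $\theta/2$ in the mass term turns it into
$\vec p\cdot\vec n\,\cos a+\vec q\cdot\vec n\,\sin a$, where in the $(n_0,n_3)$ plane
\be
\vec p=4\rho\left(m_f\cos\tfrac\theta2,\,-\delta m\sin\tfrac\theta2\right),\qquad
\vec q=-4\rho\left(m_f\sin\tfrac\theta2,\,\delta m\cos\tfrac\theta2\right).
\ee
Rotate $\vec p$ to the $n_0$ axis, and let
$\bar m^2=m_f^2\cos^2\frac\theta2+\delta m^2\sin^2\frac\theta2$. Then (\ref{ope}) gives
\be
g_3=\frac{e^{\gE}I_s}{\pi m^2}\,\frac{m_f^2\,\delta m^2}{\bar m^2},\qquad
g_0+g_3=\frac{e^{\gE}}{\pi m^2}\left[I_c\bar m^2+I_s(m_f^2+\delta m^2-\bar m^2)\right].
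\ee
There is also a $\sin2b$ term. It shifts no pion mass at first order, because it
is odd under $b\to-b$ and the $\pi^\pm$ are degenerate by $CPT$.

To find the logarithm, let $\hat y$ and $h$ be the complex coefficients of
$e^{2ib}$ and $e^{ib}$, normalized as in (\ref{eft}). At one loop,
\be
\dot x=|\hat y|^2,\qquad\dot{\hat y}=x\hat y,\qquad
\dot h=\left(\tfrac32+\tfrac x4\right)h+\tfrac12\hat y\,h^* .
\ee
The coupling that enters $F$ is $y={\rm Re}\,(\hat yh^*/h)$, and these equations
give $\dot x-\dot y=-y(x-y)$. Running from $1/m$ to $1/M$, with $M$ now the pion
mass at this $\theta$,
\be
F=\frac{2\pi g_3}{3\sqrt3}\left[1+(g_3-g_0)\ln\frac mM+O(g_0,g_3)\right].
\label{anytheta}
\ee

\section{Directions for Further Work}

Coalescence does protect isospin, and the protection extends further than the
leading order: everything between the second and fourth orders in the masses
drops out of the splitting. Two things are left undone. I have not evaluated
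(\ref{Js}) and (\ref{Jc}) numerically. They are five-dimensional integrals once
the overall rotation is removed, and their values would make (\ref{main}) and
(\ref{gap}) directly comparable with tensor network spectra. The relation
(\ref{univ}) can be tested without them. I have also not found the constant term in
(\ref{anytheta}) for generic $\theta$. It requires the second order effect of
$\sin2b$, which the argument of section~\ref{sec-pions} does not determine. Is
there another symmetry argument that fixes it?

\end{document}
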